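\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\Uz}{U_{\bar 0}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
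\newcommand{\ket}[1]{|#1\rangle}

\begin{document}
\title[On bounded weight modules]{On bounded weight modules over quantum affine and Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the indecomposable symmetrizable generalized Cartan matrices that satisfy the shiftability condition of X.~Liu. They are exactly the matrices whose quantum group has an infinite-dimensional weight module with bounded multiplicities. We then prove that every infinite-dimensional simple multiplicity-free weight module is a $q$-oscillator module, and that every infinite-dimensional simple bounded weight module is a subquotient of the tensor product of a finite-dimensional module and a $q$-oscillator module.
\end{abstract}
\maketitle

\section{Introduction}

Let $U$ be the quantum group of an indecomposable symmetrizable generalized Cartan matrix $A$, with no derivations adjoined. The parameter $q\in\C^\times$ is only assumed not to be a root of unity. This paper is about the infinite-dimensional weight modules of $U$ that are \emph{bounded}, meaning that their weight multiplicities have a finite upper bound. The \emph{multiplicity-free} modules are those with bound $1$.

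For finite-dimensional simple Lie algebras, infinite-dimensional simple bounded modules exist only in types $A$ and $C$ \cite{Fer,BBL}. The multiplicity-free ones were classified in \cite{BBL}, and the general theory is due to Mathieu \cite{Mat}. Britten and Lemire \cite{BL} realized the simple cuspidal modules inside tensor products of multiplicity-free and finite-dimensional modules. For affine Lie algebras see \cite{DG}, and for the related $U(\mathfrak h)$-free modules of rank one over Kac--Moody algebras see \cite{CTZ}. For quantum groups of finite type, Futorny, Hartwig and Wilson \cite{FHW} classified the infinite-dimensional simple multiplicity-free modules in type $A$, and Pedersen \cite{Ped} adapted Mathieu's method. Recently Futorny and Liu \cite[Theorem 6.1]{FL} proved that, in finite type and for generic $q$, cuspidal modules exist exactly in types $A$, $B$ and $C$.

Our starting point is the paper \cite{Liu}. There Liu attaches to $A$ a system of difference equations, and says that $A$ satisfies the \emph{shiftability condition} if the system is solvable. By \cite[Theorem 4.2]{Liu}, the affine matrices with this property are $A_n^{(1)}$, $C_n^{(1)}$, $A_{2n}^{(2)}$ and $D_{n+1}^{(2)}$; the finite types were treated in \cite{CGLW}. The solutions produce multiplicity-free modules, among them the $q$-oscillator representations of \cite{Hay,KOS}. This leaves open whether there are other multiplicity-free modules, in these or in the remaining types, and what happens for higher multiplicities.

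We answer these questions for all $A$, with no assumption on the level.
\begin{enumerate}[\rm(1)]
\item The shiftability condition holds if and only if $U$ has an infinite-dimensional bounded module, and if and only if $A$ is of type $A_n$, $B_n$, $C_n$, $A_n^{(1)}$, $C_n^{(1)}$, $A_{2n}^{(2)}$ or $D_{n+1}^{(2)}$ (Theorem \ref{thm:main}).
\item Every infinite-dimensional simple multiplicity-free module is a $q$-oscillator module (Theorem \ref{thm:mf}). We also find all isomorphisms between these modules.
\item The infinite-dimensional simple bounded modules are exactly the infinite-dimensional simple subquotients of the modules $L\otimes\cF$, where $L$ is finite-dimensional and $\cF$ is a $q$-oscillator module (Theorem \ref{thm:bdd}).
\end{enumerate}
In (3) we do not compute the composition factors of $L\otimes\cF$.

The proofs use only the Drinfeld--Jimbo presentation. A counting argument replaces a bounded module by a cuspidal one. On a cuspidal module, certain determinants satisfy a higher-degree version of Liu's equations. Solving these equations singles out a $q$-oscillator module, and we construct a linear map from it to the given module which is locally finite for the adjoint action.

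Section \ref{sec:pre} fixes notation and defines the $q$-oscillator modules. Section \ref{sec:shift} states the results on shiftability conditions; the equations are solved in Appendix \ref{app}. Section \ref{sec:cusp} deals with cuspidal modules and proves (1). Sections \ref{sec:mf} and \ref{sec:bdd} prove (2) and (3).

\textsc{Conventions}. The ground field is $\C$, and $\imath=\sqrt{-1}$. We write $f\propto g$ if $f$ is a nonzero scalar multiple of $g$.

\section{Preliminaries and notations}\label{sec:pre}

\subsection{Quantum groups and weight modules}
Write $A=(a_{ij})_{i,j\in I}$. Choose positive integers $d_i$ with $d_ia_{ij}=d_ja_{ji}$, and put $q_i=q^{d_i}$. (The half-integral $d_i$ of \cite{Liu} are covered by passing to a square root of $q$.) The algebra $U$ has generators $E_i,F_i,K_i^{\pm1}$, $i\in I$. The $K_i$ commute, the quantum Serre relations hold, and
\[
K_iE_jK_i^{-1}=q_i^{a_{ij}}E_j,\qquad K_iF_jK_i^{-1}=q_i^{-a_{ij}}F_j,\qquad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}.
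\]
The coproduct is given by $\Delta K_i=K_i\otimes K_i$, $\Delta E_i=E_i\otimes1+K_i\otimes E_i$ and $\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i$. Let $U^0$ be the subalgebra generated by all $K_i^{\pm1}$, and $U_i$ the one generated by $E_i,F_i,K_i^{\pm1}$. The Casimir element of $U_i$ is
\begin{equation}\label{eq:cas}
C_i=(q_i-q_i^{-1})^2F_iE_i+q_iK_i+q_i^{-1}K_i^{-1}=(q_i-q_i^{-1})^2E_iF_i+q_i^{-1}K_i+q_iK_i^{-1}.
\end{equation}
We use the standard theory of finite-dimensional modules in finite type \cite{Jan} without comment.

Weights are characters of $U^0$, written additively. The root lattice $Q=\bigoplus\Z\alpha_i$ maps to the group of weights by $\alpha_j(K_i)=q_i^{a_{ij}}$. In finite type this map is injective, and we put $I_0=I$. In affine type its kernel is $\Z\delta$, where $\delta=\sum a_i\alpha_i$ with all $a_i>0$. We then number the nodes so that $a_0=1$, and put $I_0=I\setminus\{0\}$ and $K_\delta=\prod K_i^{a_i}$.

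An element of $U$ is \emph{homogeneous} if it is an eigenvector for conjugation by every $K_i$. Each two-sided ideal is spanned by homogeneous elements. Let $\Uz$ be the centralizer of $U^0$. A nonzero weight space $V_\lambda$ of a simple weight module $V$ is a simple $\Uz$-module, and it determines $V$. Consequently, if $V_\lambda$ is a $\Uz$-subquotient of a weight module $M$, then $V$ is a subquotient of $M$.

A nonzero weight module is \emph{cuspidal} if its weights lie in one $Q$-orbit, its weight spaces are finite-dimensional, and all $E_i,F_i$ act injectively. These generators then act bijectively, and all multiplicities equal one number, the \emph{degree}. A cuspidal module has finite length, and its composition factors are cuspidal. A weight module is \emph{integrable} if all $E_i,F_i$ act locally nilpotently.

\begin{lemma}\label{lem:int}
Let $A$ be of finite or affine type. An integrable module with finite-dimensional weight spaces and with weights in one $Q$-orbit is finite-dimensional.
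\end{lemma}
\begin{proof}
Over the finite type subalgebra attached to $I_0$, the module is a direct sum of finite-dimensional simple modules. Since $a_0=1$, its weights lie in one coset of the root lattice of $I_0$, and the $K_i$ with $i\in I_0$ separate them. After a twist by signs, every summand contains the zero or minuscule dominant weight of this coset. So there are finitely many summands.
\end{proof}

\subsection{Two commutation lemmas}
Part (ii) of the next lemma is the principle behind Mathieu's twisted localization \cite{Mat,Ped}.

\begin{lemma}\label{lem:rec}
Let $u\in U$ and $X\in\{E_j,F_j\}$.
\begin{enumerate}[\rm(i)]
\item In any module, the vectors killed by a power of $X$ form a submodule. Moreover, there is $N\geq1$ such that $X^Buv\neq0$ implies $uX^kv\ne0$ for at least $\lfloor B/N\rfloor$ integers $k\in[0,B]$, for every vector $v$ and every $B\geq1$.
\item On a cuspidal module, $E_j^{-k}uE_j^k$ $(k\in\Z)$ is a Laurent polynomial in $q_j^k$ with operator coefficients.
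\end{enumerate}
\end{lemma}
\begin{proof}
The operators $D_c(u)=Xu-cuX$, $c\in\C^\times$, commute, and $D_{cc'}(uu')=D_c(u)u'+cuD_{c'}(u')$. By induction on the number of factors, the elements killed by some product of $D_c$'s form a subalgebra. Say $X=E_j$. This subalgebra contains $E_j$ and $U^0$, and it contains every $F_i$ because $D_1(F_i)\in U^0$. For $i\neq j$, the Serre relation says that $E_i$ is killed by
\begin{equation}\label{eq:serre}
\prod_{s=0}^{-a_{ji}}D_{q_j^{a_{ji}+2s}}.
\end{equation}
So the subalgebra is $U$, and there is an identity $X^Nu=\sum_{r=1}^Np_rX^{N-r}uX^r$ with $p_r\in\C$. In particular $X^Nu\in UX$, which gives the first claim. The vectors $w_k=X^{B-k}uX^kv$ satisfy $w_k=\sum p_rw_{k+r}$ for $k\le B-N$. If $N$ consecutive ones vanish, then $w_0=0$. This proves (i).

It suffices to check (ii) on generators. For $E_i$ with $i\ne j$, use that the parameters in \eqref{eq:serre} are distinct powers of $q_j$. For $F_j$ use \eqref{eq:cas}. The other cases are clear.
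\end{proof}

For a fixed node $i$ and $N\geq0$, define a polynomial $H_N$ in two variables by
\[
H_N(T,\xi+\xi^{-1})=\prod_{r=-N,-N+2,\dots,N}(T-q_i^r\xi-q_i^{-r}\xi^{-1}).
\]
The next lemma rests on the rank one quantum case of Kostant's theorem on tensor products \cite{Kos}.

\begin{lemma}\label{lem:kos}
Let $u\in\Uz$. For all large even $N$ we have $H_N(C_i,c)uv=0$ whenever $v$ is a weight vector with $C_iv=cv$, $c\in\C$.
\end{lemma}
\begin{proof}
The elements that are locally finite for the adjoint action of $U_i$ form a subalgebra. It contains $E_iK_i^{-1}$ and $F_i$ and, by the Serre relations, $E_j$ and $F_jK_j$ for $j\neq i$ (cf.\ \cite{JL}). As $U^0$ acts on $v$ by scalars, we may assume that $u$ lies in a finite-dimensional simple $\operatorname{ad}U_i$-submodule $L$. Since $u$ commutes with $K_i$, $L$ is of type $1$ and of dimension $N+1$ with $N$ even. By the Clebsch--Gordan formula, $H_N(\Delta C_i,1\otimes C_i)$ kills $L\otimes L'$ for all finite-dimensional $U_i$-modules $L'$ of type $1$. These modules separate the elements of $U_i$, so it also kills $L\otimes U_iv$. Now apply the $U_i$-linear action map $L\otimes U_iv\to Uv$, and note that $H_N$ divides $H_{N+2}$.
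\end{proof}

\subsection{Oscillator modules}\label{sub:osc}
We say that $A$ is of \emph{oscillator type} if it occurs in the following list, where $n\geq2$, except that $n\ge1$ for $A_{2n}^{(2)}$. Nodes that are not declared to be ends are called \emph{inner}.
\[
\begin{array}{l|l|l}
\text{type}&I&\text{ends}\\ \hline
A_{n-1}&1,\dots,n-1&\text{none}\\
A_{n-1}^{(1)}&0,\dots,n-1&\text{none (indices are read modulo $n$)}\\
B_n;\ C_n&1,\dots,n&n\text{ is short; long}\\
C_n^{(1)};\ A_{2n}^{(2)};\ D_{n+1}^{(2)}&0,\dots,n&(0,n)\text{ is (long, long); (long, short); (short, short)}
\end{array}
\]
``Type $A$'' refers to the first two rows. For $B_2=C_2$ both descriptions are allowed. Define $\nu$ by $q_i=\nu$ at inner nodes, $q_i=\nu^2$ at long ends, and $q_i^2=\nu$ at short ends. Put
\[
\{x\}=\frac{x-x^{-1}}{\nu-\nu^{-1}},\qquad [2]=\nu+\nu^{-1},\qquad \tau=\frac{\nu+1}{\nu-1}.
\]
The algebra $\mathscr B_\nu$ is generated by $\ba,\ba^+,\bk^{\pm1}$ with relations $\bk\ba^+=\nu\ba^+\bk$, $\bk\ba=\nu^{-1}\ba\bk$, $\ba^+\ba=\{\bk\}$ and $\ba\ba^+=\{\nu\bk\}$. By \cite{Hay,KOS} (see \cite[Proposition 4.5]{Liu}), the following table defines a homomorphism $U\to\mathscr B_\nu^{\otimes n}$. The finite types are obtained by omitting the node $0$.
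\[
\begin{array}{l|ccc}
\text{node}&E_i&F_i&K_i\\ \hline
\text{inner }i&\ba_i\ba_{i+1}^+&\ba_i^+\ba_{i+1}&\bk_i^{-1}\bk_{i+1}\\
\text{long end }n&\ba_n^2/[2]&(\ba_n^+)^2/[2]&-\nu^{-1}\bk_n^{-2}\\
\text{short end }n&\imath\tau\ba_n&\ba_n^+&\imath q_n^{-1}\bk_n^{-1}\\
\text{long end }0&(\ba_1^+)^2/[2]&\ba_1^2/[2]&-\nu\bk_1^2\\
\text{short end }0&\ba_1^+&\imath\tau\ba_1&-\imath q_0\bk_1
\end{array}
\]
Given $\sigma\in\{\pm1\}^I$ and $z\in\C^\times$, we multiply the images of $E_i,K_i$ by $\sigma_i$, and those of $E_0,F_0$ by $z,z^{-1}$. In affine type $K_\delta$ then maps to $\prod\sigma_i^{a_i}$. In finite type we take $z=1$.

Grade $\mathscr B_\nu^{\otimes n}$ by $\Z^n$ with $\deg\ba_s^+=-\deg\ba_s=\be_s$. Let $\beta\mapsto\bar\beta$ be the map $Q\to\Z^n$ sending $\alpha_i$ to the degree of the image of $E_i$. Its image $\Lambda$ has the basis $\bar\alpha_i$, $i\in I_0$. For $\bc\in(\C^\times)^n$, the formulas
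\[
\ba_s^+\ket{\bfm}=\ket{\bfm+\be_s},\qquad \ba_s\ket{\bfm}=\{c_s\nu^{m_s}\}\ket{\bfm-\be_s},\qquad \bk_s\ket{\bfm}=c_s\nu^{m_s}\ket{\bfm}
\]
define a multiplicity-free $U$-module $\cM_\sigma(\bc,z)$ with basis $\ket{\bfm}$, $\bfm\in\Lambda$.

If $\{c\nu^m\}=0$ for some (necessarily unique) $m\in\Z$, let $D(c)$ be whichever of $\Z_{\geq m}$ and $\Z_{<m}$ contains $0$. Otherwise let $D(c)=\Z$.

\begin{definition}
The \emph{$q$-oscillator module} $\cF_\sigma(\bc,z)$ is the subquotient of $\cM_\sigma(\bc,z)$ with basis $\ket{\bfm}$, $\bfm\in\Lambda\cap\prod_sD(c_s)$. It is given by the same formulas, all other $\ket\bfm$ being read as $0$.
\end{definition}

The module $\cM_\sigma(\bc,z)$ has a finite filtration whose factors are of the form $\cF_\sigma(\bc\nu^{\bfm},z)$, $\bfm\in\Lambda$. The module $\cF_\sigma(\bc,z)$ is infinite-dimensional, except in type $A$ when all $D(c_s)$ are half-lines with the same direction.

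\begin{lemma}\label{lem:simple}
The module $\cF_\sigma(\bc,z)$ is simple, even over the subalgebra attached to $I_0$.
\end{lemma}
\begin{proof}
Basis vectors whose labels differ by $\bar\alpha_i$ are mapped to nonzero multiples of each other by $E_i$ and $F_i$. So it suffices to join two labels $\bfm$ and $\bfm+\sum_{i\in I_0}b_i\bar\alpha_i$ by such steps within $\prod D(c_s)$. We perform the moves $b_i\bar\alpha_i$ one after another. Only the moves $s-1$ and $s$ affect the coordinate $s$. As $D(c_s)$ is a line or a half-line, one of their two orders keeps this coordinate in $D(c_s)$. The diagram $I_0$ is a path, so these orders can be realized simultaneously.
\end{proof}

Finally, let $S=\C[\bk_1^{\pm1},\dots,\bk_n^{\pm1}]$, except that in type $A$ we impose a relation $\bk_1\cdots\bk_n=b$ with $b\in\C^\times$. By the table, $S$ is a finitely generated $U^0$-module. As in \cite[Section 5.1]{Liu}, it is an infinite-dimensional $U$-module: let $\ba^+f(\bk)=f(\nu^{-1}\bk)$ and $\ba f(\bk)=\{\nu\bk\}f(\nu\bk)$ in each variable.

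\section{Shiftability conditions}\label{sec:shift}

Let $\cA=\C[x_i^{\pm1}:i\in I]$ and $y_i=\prod_jx_j^{a_{ji}}$, and let $\zeta_i$ be the automorphism $x_j\mapsto q_i^{-\delta_{ij}}x_j$. Following \cite{Liu}, $A$ satisfies the \emph{shiftability condition} if there are $\phi_i\in\cA$, $i\in I$, with
\begin{align}
\zeta_i(\phi_i)-\phi_i&=(y_i-y_i^{-1})/(q_i-q_i^{-1}),\label{eq:one}\\
\phi_i\phi_j&=\zeta_j^{-1}(\phi_i)\,\zeta_i^{-1}(\phi_j)\qquad(i\neq j).\label{eq:shift}
\end{align}

\begin{theorem}\label{thm:main}
For an indecomposable symmetrizable generalized Cartan matrix $A$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $A$ satisfies the shiftability condition.
\item $A$ is of oscillator type.
\item $U$ has an infinite-dimensional simple multiplicity-free weight module.
\item $U$ has an infinite-dimensional bounded weight module.
\item $U$ has a cuspidal module.
\item $U$ has an infinite-dimensional module that is finitely generated over $U^0$.
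\end{enumerate}
\end{theorem}

The proof is completed in Subsection \ref{sub:proof}. It uses a more general system of equations. Let $\tilde\cA\supset\cA$ be the domain in which rational exponents are allowed. A \emph{term} is a nonzero scalar multiple of a monomial of $\tilde\cA$.

\begin{definition}
A \emph{solution of degree $d\geq1$} is a family $(\kappa_i,\phi_i)_{i\in I}$ satisfying \eqref{eq:shift}, in which $\kappa_i\propto y_i$ and
\[
\phi_i=(-1)^d(q_i-q_i^{-1})^{-2d}P_i(\kappa_i+\kappa_i^{-1})
\]
for a monic $P_i\in\cA[T]$ of degree $d$ that does not involve $x_i$. It is \emph{pure} if for each $i$ there are a term $\xi_i$ and integers $m_1,\dots,m_d$ with $P_i(T)=\prod_a(T-q_i^{2m_a}\xi_i-q_i^{-2m_a}\xi_i^{-1})$.
\end{definition}

Comparing powers of $x_i$ in \eqref{eq:one} shows that the solutions of \eqref{eq:one}--\eqref{eq:shift} are the solutions of degree one with $\kappa_i=q_iy_i$ \cite[Lemma A.1]{Liu}.

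Fix logarithms of the $q_i$, and evaluate elements of $\tilde\cA$ at $\beta=\sum b_i\alpha_i\in Q$ by $x_i^t(\beta)=q_i^{tb_i}$. As $q$ is not a root of unity, this embeds $\tilde\cA$ in the ring of functions on $Q$, and $(\zeta_i^{-1}f)(\beta)=f(\beta+\alpha_i)$.

Given a weight module $V$ and a base weight $\lambda$, write $V[\beta]=V_{\lambda+\beta}$. If all $V[\beta]$ have the same finite dimension, put
\begin{equation}\label{eq:det}
\kappa_i(\beta)=q_i\cdot(\lambda+\beta)(K_i),\qquad \phi_i(\beta)=\det\big(F_iE_i\mid V[\beta]\big).
\end{equation}
These functions satisfy \eqref{eq:shift}. To see this, take determinants on $V[\beta+\alpha_i]$ in the identity $E_iF_jE_jF_i=F_jE_iF_iE_j$.

For $\cM=\cM_\sigma(\bc,z)$ we always take $\cM[\beta]=\C\ket{\bar\beta}$. The eigenvalue of $\bk_s$ is the function $k_s=c_sx_{s-1}x_s^{-1}$, where $x_i$ is to be replaced by $x_i^2$ if $i$ is a short end, and by $1$ if $i$ is not a node. Here \eqref{eq:det} gives a solution $(\kappa_i^\circ,\phi_i^\circ)$ of degree one, which we call an \emph{oscillator solution}. Explicitly,
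\[
\phi_i^\circ=-\frac{(1-\ell_i)(1-\ell_i')}{(q_i-q_i^{-1})^2\kappa_i^\circ},\qquad \ell_i\ell_i'=(\kappa_i^\circ)^2,
\]
with the following terms $\ell_i,\ell_i'$, each of degree $2$ in $x_i$:
\begin{equation}\label{eq:table}
\begin{array}{c|ccccc}
&\text{inner }i&\text{long }n&\text{short }n&\text{long }0&\text{short }0\\ \hline
\ell_i&k_i^{-2}&k_n^{-2}&k_n^{-1}&\nu^2k_1^2&\nu k_1\\
\ell_i'&\nu^2k_{i+1}^2&\nu^2k_n^{-2}&-k_n^{-1}&\nu^4k_1^2&-\nu k_1
\end{array}
\end{equation}
Put $\xi_i^\circ=\ell_i/\kappa_i^\circ$, so that $C_i$ acts on $\cM$ by $\xi_i^\circ+1/\xi_i^\circ$. The table shows:
\begin{equation}\label{eq:class}
\text{modulo $q_i^{2\Z}$, the unordered pair $\{\ell_i,\ell_i'\}$ is unchanged by $k_s\mapsto\nu k_s$.}
\end{equation}

\begin{theorem}\label{thm:sol}
Let $(\kappa_i,\phi_i)$ be a solution of degree $d$.
\begin{enumerate}[\rm(i)]
\item Each $P_i$ is a product of factors $T-\xi-\xi^{-1}$ with $\xi$ a term. In particular, solutions of degree one are pure.
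\item If the solution is pure, then $A$ is of oscillator type. Moreover, there are an oscillator solution and integers $\mu_i$ such that, after inverting some of the $\xi_i$,
\[
\kappa_i=q_i^{\mu_i}\kappa_i^\circ,\qquad \xi_i\in q_i^{\mu_i+2\Z}\,\xi_i^\circ\qquad(i\in I).
\]
\item If $d=1$, the solution is an oscillator solution.
\end{enumerate}
\end{theorem}

We prove this in Appendix \ref{app}.

\section{Cuspidal modules}\label{sec:cusp}

\subsection{The solution attached to a cuspidal module}

\begin{proposition}\label{prop:pure}
If $V$ is a simple cuspidal module of degree $d$, then \eqref{eq:det} is a pure solution of degree $d$. Moreover, for each $i$ there is an even $N$ such that $H_N(C_i,\xi_i(\beta)+\xi_i(\beta)^{-1})$ kills $V[\beta]$ for all $\beta\in Q$.
\end{proposition}
\begin{proof}
Let $u\in\Uz$. By Lemma \ref{lem:rec}(ii), on every line of direction $\alpha_j$ the function $\beta\mapsto\tr(u\mid V[\beta])$ is a Laurent polynomial in $x_j$, with a degree bound independent of the line. By interpolation it lies in $\cA$. Taking powers of $C_i$, we see that the characteristic polynomial $P_i$ of $C_i$ on $V[\beta]$ lies in $\cA[T]$. It does not involve $x_i$, because $C_i$ commutes with $E_i$. By \eqref{eq:cas} we have a solution of degree $d$.

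By Theorem \ref{thm:sol}(i), $P_i$ has a root $c=\xi_i+\xi_i^{-1}$ with $\xi_i$ a term. By Burnside's theorem there are $u_1,\dots,u_{d^2}\in\Uz$ giving a basis of $\End V[0]$. Then $g(\beta)=\det\big(\tr(u_au_b\mid V[\beta])\big)_{a,b}$ is a nonzero element of $\cA$. Choose $N$ as in Lemma \ref{lem:kos} for all the $u_a$, and let $h_\beta$ be the operator $H_N(C_i,c(\beta))$ on $V[\beta]$. If $g(\beta)\neq0$, then $V[\beta]$ is spanned by the $u_av$, where $v$ is a $c(\beta)$-eigenvector of $C_i$. So $h_\beta=0$.

Thus $g$ vanishes on $Y=\{\beta:h_\beta\neq0\}$. Now $E_j^{-k}h_{\beta+k\alpha_j}E_j^k$ is a Laurent polynomial in a fixed rational power of $q_j^k$. Hence $Y$ contains all but finitely many points of each coordinate line that it meets. By induction on $|J|$, $g$ vanishes on $\beta+\sum_{j\in J}\Z\alpha_j$ for all $\beta\in Y$ and $J\subset I$. As $g\ne0$, the set $Y$ is empty.

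Therefore every root $c'\in\tilde\cA$ of $P_i$ satisfies $H_N(c',c)=0$. Since $\tilde\cA$ is a domain and $N$ is even, the solution is pure.
\end{proof}

\subsection{From bounded modules to cuspidal modules}
Let $Q(R)=\{\sum b_i\alpha_i\in Q:|b_i|\le R\}$. A weight $\mu$ is \emph{$i$-bad} for $V$ if one of the maps $E_i:V_\mu\to V_{\mu+\alpha_i}$ and $F_i:V_{\mu+\alpha_i}\to V_\mu$ is not bijective. It is \emph{bad} if it is $i$-bad for some $i$.

\begin{lemma}\label{lem:box}
Let $V$ be a bounded module, and let $u\in U$ be homogeneous with $\dim uV=\infty$. For every $R$ there is a weight $\lambda$ such that $uV_\lambda\neq0$ and $\lambda+Q(R)$ contains no bad weight.
\end{lemma}
\begin{proof}
Let $D$ bound the multiplicities, and put $r=|I|$.

\emph{Step 1: each line $\mu+\Z\alpha_i$ contains at most $6D$ weights that are $i$-bad.} The $U_i$-module $\bigoplus_kV_{\mu+k\alpha_i}$ is the direct sum of the generalized eigenspaces of $C_i$. Choose a simple subquotient of each nonzero one. Its set of indices $k$ is an interval. The interval is unbounded above, or unbounded below, or finite. In the last case it contains the unique $k$ at which $K_i$ acts by $\pm1$ or $\pm q_i$. Each of the three cases occurs at most $D$ times, so $C_i$ has at most $3D$ eigenvalues. Let $\kappa$ be the value of $q_iK_i$ at an $i$-bad weight of the line. By \eqref{eq:cas}, $\kappa+\kappa^{-1}$ is one of these eigenvalues. This leaves at most $6D$ values of $\kappa$.

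\emph{Step 2: $u$ is nonzero on a positive proportion of a large box.} Let $\theta$ be the weight of $u$. Call $\mu$ \emph{active} if $uV_\mu\neq0$. Call it \emph{$(j,B)$-small} if $(\mu+\theta)(K_j)=\pm q_j^m$ for an integer $m$ with $|m|<B$. A weight vector killed by both $E_j^B$ and $F_j^B$ generates a finite-dimensional $U_j$-module, so its $K_j$-eigenvalue has this form. Lemma \ref{lem:rec}(i) therefore gives an $N$ with the following property.
\begin{itemize}
\item[$(*)$] If $\mu$ is active and not $(j,B)$-small, then $\mu+k\alpha_j$ is active for at least $\lfloor B/N\rfloor$ integers $k\in[-B,B]$.
\end{itemize}
There are infinitely many active weights, while for each $B$ only finitely many weights are $(j,B)$-small for all $j$. So there is a node $i_1$ such that, for every $B$, some active weight $\lambda_B$ is not $(i_1,B)$-small. List the nodes as $i_1,\dots,i_r$ so that each one after the first is adjacent to an earlier one. Let $Y_s(B)$ be the set of $\beta\in Q(B)$ supported on $i_1,\dots,i_s$ for which $\lambda_B+\beta$ is active. We claim that $|Y_s(B)|\geq\epsilon_sB^s$ for some $\epsilon_s>0$ and all large $B$.

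For $s=1$ this follows from $(*)$. Assume it for $s$, and put $j=i_{s+1}$ and $B'=\lfloor\epsilon B\rfloor$, where $0<\epsilon<1$. Along a line in the direction of an earlier neighbour of $j$, the values of $K_j$ are distinct. So at most $4B'(2B+1)^{s-1}$ elements of $Y_s(B)$ give $(j,B')$-small weights. For small $\epsilon$ this is at most half of $Y_s(B)$. By $(*)$, each of the others yields $\lfloor B'/N\rfloor$ elements of $Y_{s+1}(B)$, and all these elements are distinct. The claim follows.

By Step 1, only $O(B^{r-1})$ elements $\beta\in Q(B)$ are such that $\lambda_B+\beta+Q(R)$ contains a bad weight. For large $B$, some element of $Y_r(B)$ is not among them.
\end{proof}

\begin{proposition}\label{prop:red}
Let $V$ be an infinite-dimensional weight module with multiplicities at most $D$. Then $U$ has a simple cuspidal module $V'$ of degree at most $D$. If $V$ is simple and $A$ is of finite or affine type, $V'$ can be chosen with $\Ann V'=\Ann V$.
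\end{proposition}
\begin{proof}
Passing to a submodule, we may assume that $V$ has a countable basis of weight vectors. Let $\Bbbk\subset\C$ be a countable algebraically closed field containing $q$ and the matrix entries of the generators. We get $\Bbbk$-forms $U_\Bbbk$ and $V_\Bbbk$.

Let $w_1,w_2,\dots\in U_\Bbbk$ be homogeneous, with $\dim w_mV=\infty$ and $w_{m+1}\in U_\Bbbk w_m$. For the first assertion take all $w_m=1$. By Lemma \ref{lem:box}, choose $\lambda_m$ such that $w_mV_{\lambda_m}\neq0$ and $\lambda_m+Q(m)$ contains no bad weight. Fix a nonprincipal ultrafilter on the indices $m$. The ultrapower of $\Bbbk$ is algebraically closed and has the cardinality of the continuum, so we may identify it with $\C$ over $\Bbbk$. The ultrapower of $V_\Bbbk$ then becomes a $U$-module. For $\beta\in Q$, let $W[\beta]$ be the ultraproduct of the subspaces $(V_\Bbbk)_{\lambda_m+\beta}$. It consists of vectors of one weight, and its dimension is between $1$ and $D$. The generators $E_i,F_i$ give bijections between $W[\beta]$ and $W[\beta+\alpha_i]$. Also $W[\beta]=W[\beta']$ if $\beta$ and $\beta'$ define the same character. So $W=\sum_\beta W[\beta]$ is cuspidal of degree at most $D$, and any of its composition factors proves the first assertion. Note that $\Ann V=\C\otimes\Ann V_\Bbbk$ kills $W$, and that no $w_m$ kills $W$.

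Now let $V$ be simple and $A$ of finite or affine type. By Lemma \ref{lem:int}, $V$ is not integrable. By Lemma \ref{lem:rec}(i), some $E_j$ or $F_j$ acts injectively, and hence $\dim uV=\infty$ for every homogeneous $u\notin\Ann V$. The ring $R=U_\Bbbk/\Ann V_\Bbbk$ is countable and primitive, hence prime. Enumerate its nonzero homogeneous elements $u_1,u_2,\dots$. We can choose the $w_m$ so that their images in $R$ satisfy $w_1=u_1$ and $0\neq w_{m+1}\in u_{m+1}Rw_m$. Then no $u_m$ kills $W$, so $R$ acts faithfully on $W$. Being prime, $R$ acts faithfully on some composition factor $V'$.

It remains to show that every nonzero ideal $J$ of $\C\otimes_\Bbbk R=U/\Ann V$ contains a nonzero element of $R$. This is a standard argument (cf.\ \cite{Mar}). Take a nonzero $w=\sum_{a=1}^ec_a\otimes r_a\in J$ with $e$ minimal, and suppose $e>1$. For $y\in R$ the element $r_1yw-wyr_1\in J$ is shorter, so $r_1yr_2=r_2yr_1$. Choose $v\in V_\Bbbk$ with $r_1v\neq0$. We have $\End_RV_\Bbbk=\Bbbk$. If $r_1v$ and $r_2v$ were independent, the density theorem would give $y$ with $yr_1v=0$ and $yr_2v=v$, whence $r_1v=0$. So $r_2v=cr_1v$ with $c\in\Bbbk$. Then $r_2-cr_1$ kills $Rr_1v=V_\Bbbk$, which contradicts the minimality of $e$.
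\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:proof}
Theorem \ref{thm:sol} gives (a)$\Rightarrow$(b). Conversely, take an oscillator solution with all $\sigma_i=1$, and write $\kappa_i^\circ=q_i\lambda_iy_i$. In affine type $\prod\lambda_i^{a_i}=1$. The image of the map $(y_i)_i:(\C^\times)^I\to(\C^\times)^I$ is the whole torus in finite type, and the subtorus given by this equation in affine type. So a rescaling of the $x_i$ makes all $\lambda_i$ equal to $1$, and (a) holds.

Subsection \ref{sub:osc} gives (b)$\Rightarrow$(c) and (b)$\Rightarrow$(f), and (c)$\Rightarrow$(d) is trivial. For (f)$\Rightarrow$(d) we use the weighting functor of \cite{Nil}. If $M$ is generated by $D$ elements over $U^0$, then $\bigoplus_\lambda M/(\ker\lambda)M$ is a weight module with multiplicities at most $D$. If $\dim M=\infty$, then $M$ has infinite support over $U^0$, so infinitely many summands are nonzero. Proposition \ref{prop:red} gives (d)$\Rightarrow$(e). Finally, (e)$\Rightarrow$(b) follows from Proposition \ref{prop:pure} and Theorem \ref{thm:sol}(ii). \qed

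\section{Multiplicity-free weight modules}\label{sec:mf}

The next lemma lets us return from cuspidal modules to arbitrary simple ones.

\begin{lemma}\label{lem:back}
Let $L$ be a finite-dimensional weight module with weights in one $Q$-orbit. If a simple weight module $V$ is killed by $\Ann(L\otimes\cM_\sigma(\bc,z))$, then $V$ is a subquotient of $L\otimes\cF_\sigma(\bc',z)$ for some $\bc'$.
\end{lemma}
\begin{proof}
Take $S$ as in Subsection \ref{sub:osc}, with $b=c_1\cdots c_n$ in type $A$. Let $l_1,\dots,l_e$ be a basis of $L$ with weights $\mu+\theta_a$, $\theta_a\in Q$. For each point $\bc'$ of $\operatorname{Spec}S$, the vectors $l_a\otimes\ket{-\bar\theta_a}$ form a basis of a weight space $W(\bc')$ of $L\otimes\cM_\sigma(\bc',z)$. The action on these spaces is given by a homomorphism $\rho:\Uz\to\operatorname{Mat}_e(S)$. It sends $U^0$ to scalar matrices, and $\operatorname{Mat}_e(S)$ is a finite $U^0$-module. Every weight space of $L\otimes\cM_\sigma(\bc,z)$ is isomorphic to some $W(\bc\nu^{\bfm})$, $\bfm\in\Lambda$. Hence $\ker\rho$ kills $V$.

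Let $V_\lambda\ne0$, and put $\mathfrak m=\ker\lambda$ and $R=\rho(\Uz)$. Then $V_\lambda$ is a quotient of $R/\mathfrak mR$. By the Artin--Rees lemma, $R\cap\mathfrak m^N\operatorname{Mat}_e(S)\subset\mathfrak mR$ for some $N$. So $V_\lambda$ is a subquotient of the left module $\operatorname{Mat}_e(S/\mathfrak m^NS)$. This module has a finite filtration with factors of the form $W(\bc')$. Thus $V$ is a subquotient of some $L\otimes\cM_\sigma(\bc',z)$, and we conclude by filtering $\cM_\sigma(\bc',z)$.
\end{proof}

\begin{theorem}\label{thm:mf}
Let $V$ be an infinite-dimensional simple multiplicity-free weight module over $U$. Then $A$ is of oscillator type and $V\cong\cF_\sigma(\bc,z)$ for some $\sigma,\bc,z$. In particular, $V$ remains simple over the finite type subalgebra attached to $I_0$.
\end{theorem}
\begin{proof}
The type is given by Theorem \ref{thm:main}. By Proposition \ref{prop:red} there is a simple cuspidal module $V'$ of degree one with $\Ann V'=\Ann V$. By Proposition \ref{prop:pure} and Theorem \ref{thm:sol}(iii), $V'$ has the same functions $\kappa_i,\phi_i$ as some $\cM=\cM_\sigma(\bc,1)$. The $\phi_i$ have no zeros on $Q$, so $\cM$ is cuspidal.

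For $i\ne j$, the identity $(E_iF_i)E_jE_i=E_iE_j(F_iE_i)$ shows that
\[
\phi_i(\beta+\alpha_j)E_jE_i=\phi_i(\beta)E_iE_j
\]
on both $\cM[\beta]$ and $V'[\beta]$. So we can transport an isomorphism $\cM[0]\to V'[0]$ along lattice paths in $Q$ by the operators $E_i^{\pm1}$, and the result does not depend on the path. We obtain isomorphisms $\Theta_\beta:\cM[\beta]\to V'[\beta]$ commuting with all $E_i$, and this family is unique up to a scalar. It commutes with the $F_i$ and $K_i$ because the $\phi_i$ and $\kappa_i$ agree.

In finite type this is an isomorphism $\cM\to V'$. In affine type, uniqueness gives $\Theta_{\beta+\delta}=z\Theta_\beta$ for some $z\in\C^\times$. The maps $z^{-b_0}\Theta_\beta$ depend only on $\beta$ modulo $\delta$, and they define an isomorphism $\cM_\sigma(\bc,z)\to V'$. Now apply Lemma \ref{lem:back} with $L$ trivial, and then Lemma \ref{lem:simple}.
\end{proof}

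\begin{proposition}
Two infinite-dimensional $q$-oscillator modules are isomorphic if and only if their parameters are related by a sequence of the following moves:
\begin{enumerate}[\rm(1)]
\item $\bc\mapsto\bc\nu^{\bfm}$, where $\ket\bfm$ is a basis vector of the module;
\item $c_s\mapsto-c_s$, together with the changes of the signs of $\sigma_i$ and $z$ described in the proof;
\item $(c_1,c_2)\mapsto(\nu^{-1}c_2^{-1},\nu^{-1}c_1^{-1})$, in types $A_1$ and $A_1^{(1)}$ only.
\end{enumerate}
\end{proposition}
\begin{proof}
Move (1) relabels the basis. Replacing $c_s$ by $-c_s$ changes the signs of $\bk_s$ and $\ba_s$, and so multiplies the generators of $U$ by signs. Changing the signs of basis vectors restores the $F_i$ with $i\in I_0$. Then the sign of $z$ restores $F_0$, and the $\sigma_i$ restore $E_i$ and $K_i$. This is (2). Move (3) preserves the eigenvalues of $K_1$ and $F_1E_1$ on $\ket0$, which determine the simple $U_1$-module. In type $A_1^{(1)}$ the rest of the action is given by $E_0=\sigma_0zF_1$, $F_0=\sigma_1z^{-1}E_1$ and $K_0=\sigma_0\sigma_1K_1^{-1}$.

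Conversely, by (1) we may assume that a given isomorphism matches the vectors $\ket0$. By Lemma \ref{lem:box} with $u=1$, the two oscillator solutions agree on arbitrarily large boxes in $Q$, so they are equal. Hence the pairs $\{\ell_i,\ell_i'\}$ agree. By \eqref{eq:table} these determine which description of $B_2=C_2$ is used, and they determine all $c_s^2$ up to (3). Using (2), we may assume that the two tuples $\bc$ are equal. Then the $K_i$ determine $\sigma$. In affine type, a monomial in the $E_i$ of degree $\delta$, applied inside a large box, determines $z$.
\end{proof}

\section{Bounded weight modules}\label{sec:bdd}

\begin{theorem}\label{thm:bdd}
An infinite-dimensional simple weight module $V$ over $U$ is bounded if and only if $A$ is of oscillator type and $V$ is a subquotient of $L\otimes\cF_\sigma(\bc,z)$ for some $\sigma,\bc,z$ and some finite-dimensional simple module $L$. If $V$ is cuspidal, it is a quotient of such a tensor product. In affine type, $K_\delta$ acts on every such $V$ by $\pm1$.
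\end{theorem}

The main case is the cuspidal one. Until the end of the proof of Proposition \ref{prop:quot}, let $V$ be a simple cuspidal module of degree $d$, with base weight $\lambda$. Proposition \ref{prop:pure} and Theorem \ref{thm:sol}(ii) provide an oscillator solution, with parameters $\sigma,\bc$, and integers $\mu_i$ and $N_i\equiv\mu_i\pmod2$ such that
\begin{equation}\label{eq:link}
q_iK_i=q_i^{\mu_i}\kappa_i^\circ(\beta),\qquad H_{N_i}\big(C_i,\xi_i^\circ(\beta)+\xi_i^\circ(\beta)^{-1}\big)=0\qquad\text{on every }V[\beta].
\end{equation}
The function $\phi_i$ has no zeros on $Q$, and it is divisible by $\zeta_i$-translates of $1-\ell_i$ and of $1-\ell_i'$. So $\phi_i^\circ$ has no zeros either. Hence $\cM=\cM_\sigma(\bc,z)$ is cuspidal and equals $\cF_\sigma(\bc,z)$. For now $z$ is arbitrary.

\subsection{Sections}
A \emph{section} is a family $\Theta$ of linear maps $\Theta_\beta:\cM[\beta]\to V[\beta]$, $\beta\in Q$. Define operators on sections by
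\[
(\se_i\Theta)_\beta=E_i^{-1}\Theta_{\beta+\alpha_i}E_i,\qquad(\sff_i\Theta)_\beta=q_i^{\mu_i}F_i\Theta_{\beta+\alpha_i}F_i^{-1}.
\]
Then $\se_j$ commutes with $\sff_i$ for $i\ne j$. For $p\in\cA$ we have $\se_i(p\Theta)=\zeta_i^{-1}(p)\se_i\Theta$, and likewise for $\sff_i$. We call $\Theta$ \emph{$\se_i$-finite} if it is a finite sum of eigenvectors of $\se_i$ with eigenvalues in $q_i^{2\Z}$, and we define \emph{$\sff_i$-finite} in the same way. Both properties are preserved under multiplication by $\cA^{\rm ev}=\C[x_j^{\pm2}:j\in I]$.

A \emph{dual section} is a family of linear maps $V[\beta]\to\cM[\beta]$. The same definitions apply, with $-\mu_i$ in place of $\mu_i$. They also apply to families defined only on $Q_J=\sum_{j\in J}\Z\alpha_j$, provided that $i\in J$.

\begin{lemma}\label{lem:switch}
For each $i$ there is $p_i\in\cA^{\rm ev}$, without zeros on $Q$, with the following property. If a section or dual section $\Theta$ on $Q_J$, $i\in J$, is finite for one of $\se_i,\sff_i$, then $p_i\Theta$ is finite for both.
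\end{lemma}
\begin{proof}
In this proof we write $q,\mu,N$ for $q_i,\mu_i,N_i$. Let $\xi,T,t$ be indeterminates, and put
\[
\cR=\C[\xi^{\pm1},T]/\big(H_N(T,\xi+\xi^{-1})\big),\qquad \varrho(t)=\frac{1-q^\mu Tt+q^{2\mu}t^2}{(1-t\xi)(1-t\xi^{-1})}.
\]
Since $q$ is not a root of unity, there is a unique $G\in1+t\cR[[t]]$ with $G(q^2t)=\varrho(t)G(t)$. The substitutions $T=q^r\xi+q^{-r}\xi^{-1}$, for $r=-N,-N+2,\dots,N$, embed $\cR$ in a product of copies of $\C[\xi^{\pm1}]$. In the component $r$, the numerator of $\varrho$ is $(1-q^{\mu+r}t\xi)(1-q^{\mu-r}t\xi^{-1})$, and $\mu\pm r$ is even. So this component of $G$ is
\[
(t\xi;q^2)_{(\mu+r)/2}\,(t\xi^{-1};q^2)_{(\mu-r)/2},
\]
where $(a;q^2)_m$ is $\prod_{l=0}^{m-1}(1-q^{2l}a)$ for $m\geq0$, and $\prod_{l=m}^{-1}(1-q^{2l}a)^{-1}$ for $m<0$. Therefore $pG$ and $pG^{-1}$ are polynomials in $\cR[t]$, where
\[
p=\prod_{|l|\le N+|\mu|}(1-q^{2l}t\xi)(1-q^{2l}t\xi^{-1}).
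\]

By \eqref{eq:link} we may substitute $T=C_i$, $\xi=\xi_i^\circ$ and $t=\kappa_i^\circ$ on each $V[\beta]$. Then $p$ becomes $p_i=\prod_l(1-q^{2l}\ell_i)(1-q^{2l}\ell_i')$. It lies in $\cA^{\rm ev}$ by \eqref{eq:table}, and it has no zeros because $\phi_i^\circ$ has none. So $G$ becomes an invertible operator on each $V[\beta]$.

For a section $\Theta$, formula \eqref{eq:cas} gives
\[
\sff_i\Theta=q^\mu F_iE_i(\se_i\Theta)(F_iE_i)^{-1}=\varrho\,\se_i\Theta.
\]
Hence $\se_i(G\Theta)=G\,\sff_i\Theta$. If $\Theta$ is $\sff_i$-finite, then $G\Theta$ is $\se_i$-finite. The operator $pG^{-1}$ is a polynomial in $\kappa_i^\circ$ whose coefficients commute with $\se_i$ and $\sff_i$, and $\zeta_i^{-1}\kappa_i^\circ=q^2\kappa_i^\circ$. So $p_i\Theta=(pG^{-1})G\Theta$ is $\se_i$-finite. The other direction follows in the same way from $p_i\Theta=(pG)G^{-1}\Theta$. For a dual section $\Xi$ we have $\sff_i\Xi=(\se_i\Xi)\varrho^{-1}$. So $\se_i(\Xi G^{-1})=(\sff_i\Xi)G^{-1}$, and the same argument applies.
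\end{proof}

\begin{lemma}\label{lem:sec}
There are $d$ sections that are finite for all $\se_i,\sff_i$ and whose values at each $\beta$ form a basis of $\Hom(\cM[\beta],V[\beta])$. The same holds for dual sections.
\end{lemma}
\begin{proof}
We construct them on $Q_J$, finite at all nodes of $J$, by induction on $J\subset I$. For $J=\emptyset$ take any basis. Let $j\notin J$. A section on $Q_J$ has a unique extension to $Q_{J\cup\{j\}}$ fixed by $\se_j$. For $i\in J$ the operator $\sff_i$ commutes with $\se_j$, and hence with this extension. So the extended sections are $\se_j$-finite, and $\sff_i$-finite for $i\in J$. Now multiply them by $p_j\prod_{i\in J}p_i$ and apply Lemma \ref{lem:switch}. Both operations preserve the basis property.
\end{proof}

In affine type, let $(\st\Theta)_\beta=\Theta_{\beta+\delta}$. The operator $\st$ commutes with all $\se_i,\sff_i$. For each $i$ fix a polynomial with nonzero constant term, and consider the sections killed by these polynomials in the $\se_i$. Such a section satisfies a two-sided recurrence in each coordinate direction, so it is determined by its values on a fixed finite box. It follows that
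\begin{equation}\label{eq:locfin}
\text{$\dim\C[\st]\Theta<\infty$ if $\Theta$ is killed by such a polynomial in each $\se_i$.}
\end{equation}
The same holds for dual sections.

\subsection{Construction of the finite-dimensional factor}
The idea of the first step below comes from the theorem of Joseph and Letzter \cite{JL} that suitable even elements of $U^0$ are locally finite for the adjoint action.

\begin{proposition}\label{prop:quot}
For some $z$, the module $V$ is a quotient of $L\otimes\cM_\sigma(\bc,z)$. Here $L$ is a finite-dimensional module of type $1$ with weights in one $Q$-orbit.
\end{proposition}
\begin{proof}
\emph{Step 1: an integrable module $L$.} Start with $z=1$. Multiply one of the sections of Lemma \ref{lem:sec} by $\prod_ix_i^{-\mu_i-2M}$, with $M$ large. For large $m$, the resulting nonzero section $\Theta$ satisfies
\begin{equation}\label{eq:kill}
\prod_{s=0}^{m-1}(1-q_i^{\mu_i+2s}\se_i)\,\Theta=0,\qquad\prod_{s=0}^{m-1}(q_i^{2s-\mu_i}\sff_i-1)\,\Theta=0\qquad(i\in I).
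\end{equation}
In affine type, \eqref{eq:locfin} lets us replace $\Theta$ by an eigenvector of $\st$ in $\C[\st]\Theta$. Let $z$ be its eigenvalue. Replace $\Theta_\beta$ by $z^{-b_0}\Theta_\beta$, and $\cM_\sigma(\bc,1)$ by $\cM=\cM_\sigma(\bc,z)$. Then \eqref{eq:kill} still holds, and $\st\Theta=\Theta$. So in all types $\Theta$ is now a linear map $\cM\to V$.

Give $\Hom_\C(\cM,V)$ its usual $U$-module structure:
\[
K_i\cdot\Psi=K_i\Psi K_i^{-1},\qquad E_i\cdot\Psi=E_i\Psi-K_i\Psi K_i^{-1}E_i,\qquad F_i\cdot\Psi=(F_i\Psi-\Psi F_i)K_i.
\]
We have $K_i\cdot\Theta=q_i^{\mu_i}\Theta$, and induction on $m$ gives
\begin{equation}\label{eq:ad}
E_i^m\cdot\Theta=E_i^m\circ\prod_{s=0}^{m-1}(1-q_i^{\mu_i+2s}\se_i)\Theta,\qquad
F_i^m\cdot\Theta=\Big(\prod_{s=0}^{m-1}(q_i^{2s-\mu_i}\sff_i-1)\Theta\Big)\circ(F_iK_i)^m.
\end{equation}
By \eqref{eq:kill} and Lemma \ref{lem:rec}(i), $L=U\cdot\Theta$ is integrable. It is of type $1$, with weights in one $Q$-orbit. The evaluation map $L\otimes\cM\to V$ is a nonzero homomorphism, so it is onto.

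\emph{Step 2: $L$ is finite-dimensional.} In finite type this holds because $L$ is cyclic and integrable. In affine type, by Lemma \ref{lem:int}, it suffices to show that each weight space $L'$ of $L$ is finite-dimensional.

There is $\theta\in Q$ such that all $\Psi\in L'$ map $\cM[\beta]$ to $V[\beta+\theta]$. They are thus $\st$-invariant sections for the base weight $\lambda+\theta$. By \eqref{eq:class}, condition \eqref{eq:link} holds for this base weight too, with the same $\cM$ and with new integers $\mu_i',N_i'$. Let $\Xi^1,\dots,\Xi^d$ be the corresponding dual sections of Lemma \ref{lem:sec}. Each $f_a=\Xi^a\circ\Psi$ is a scalar function on $Q$, and the linear map $\Psi\mapsto(f_1,\dots,f_d)$ is injective.

A power of $E_i$ kills $\Psi$. By the first formula in \eqref{eq:ad}, $\Psi$ is a finite sum of $\se_i$-eigenvectors with eigenvalues $q_i^l$, $l\le-\mu_i'$. We also have $f_a(\beta+\alpha_i)=(\se_i\Xi^a)_\beta(\se_i\Psi)_\beta$. Decomposing $f_a$ under the commuting translations, we find that $f_a\in\cA$. Moreover, the exponents $\gamma_i$ of its monomials $x^\gamma$ are bounded above, independently of $\Psi$.

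By \eqref{eq:locfin}, a nonzero polynomial in $\st$ kills $\Xi^a$. Since $\st\Psi=\Psi$, the same polynomial in the translation by $\delta$ kills $f_a$. This translation multiplies $x^\gamma$ by $q^{\sum a_id_i\gamma_i}$. So $\sum a_id_i\gamma_i$ lies in a finite set independent of $\Psi$. All $a_id_i$ are positive, so only finitely many $\gamma$ can occur. Hence $\dim L'<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bdd}]
The multiplicities of $L\otimes\cF_\sigma(\bc,z)$ are at most $\dim L$, which gives one direction. Let $V$ be bounded. By Theorem \ref{thm:main}, $A$ is of oscillator type. By Proposition \ref{prop:red} there is a simple cuspidal $V'$ with $\Ann V'=\Ann V$. Proposition \ref{prop:quot}, applied to $V'$, shows that $\Ann(L\otimes\cM_\sigma(\bc,z))$ kills $V$. By Lemma \ref{lem:back}, $V$ is a subquotient of some $L\otimes\cF_\sigma(\bc',z)$. If $V$ is cuspidal, apply Proposition \ref{prop:quot} to $V$ itself. In both cases $L$ can be replaced by one of its composition factors.

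In affine type, $K_\delta$ acts on $L$ by a power of $q$. This power is $1$, since each $K_i$ has determinant $1$ on $L$. So $K_\delta$ acts on $V$ by $\prod\sigma_i^{a_i}$.
\end{proof}

\appendix
\section{Proof of Theorem \ref{thm:sol}}\label{app}

Fix a solution $(\kappa_i,\phi_i)$ of degree $d$.

\subsection{Prime factors}
Equation \eqref{eq:shift} is the binary consistency equation for twisted generalized Weyl algebras. The next lemma adapts to multiplicative shifts the reduction to rank two that Hartwig and Rosso \cite{HR} found for additive shifts.

\begin{lemma}\label{lem:prime}
Up to a unit, each prime factor of $\phi_i$ is a binomial $x^\gamma-c$. Here $\gamma\in\Z^I$ is primitive, $\gamma_i>0$, the other $\gamma_j$ are $\le0$, and at most one of them is nonzero. Suppose $\gamma_j<0$, and let $n_i,n_j$ be the numbers of prime factors of $\phi_i,\phi_j$ with this exponent $\gamma$, counted with multiplicity. Then $n_jd_i\gamma_i+n_id_j\gamma_j=0$.
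\end{lemma}
\begin{proof}
Fix $j\neq i$, and form a directed graph on the primes of $\cA$ modulo units. Draw an arrow $p\to\zeta_j^{-1}p$ for each prime factor $p$ of $\phi_i$, and an arrow $p\to\zeta_i^{-1}p$ for each prime factor of $\phi_j$, with multiplicities. By \eqref{eq:shift}, every vertex has equal in-degree and out-degree. So the arrows decompose into directed cycles. Let a cycle have $m_i$ arrows from $\phi_i$ and $m_j$ arrows from $\phi_j$. Its primes are eigenvectors of $\zeta_i^{m_j}\zeta_j^{m_i}$. Hence the difference $\gamma$ of any two exponents of such a prime satisfies
\begin{equation}\label{eq:cyc}
m_jd_i\gamma_i+m_id_j\gamma_j=0.
\end{equation}

For every $j\ne i$, a prime $p\mid\phi_i$ lies on a cycle with $m_i>0$. So the exponents of $p$ lie on a line, whose primitive direction $\gamma$ has $\gamma_i>0$ and $\gamma_j\le0$ for $j\ne i$. Being prime, $p$ is $x^\gamma-c$ up to a unit. If $\gamma_j<0$, then $m_j>0$, so a translate of $p$ divides $\phi_j$. What we have just shown, applied to the node $j$, gives $-\gamma_k\le0$ for $k\neq j$. Thus $\gamma_k=0$ for $k\neq i,j$. The last claim follows by summing \eqref{eq:cyc} over the cycles with direction $\gamma$.
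\end{proof}

As a Laurent polynomial in $x_i$, $\phi_i$ has $4d$ nonzero roots. By the lemma, each of them is proportional to $\prod_{j\neq i}x_j^{t_j}$, where $t_j=-\gamma_j/\gamma_i\geq0$ and at most one $t_j$ is nonzero. We call $t=(t_j)_{j\ne i}$ the \emph{slope} of the root. Each root of $P_i$ is the value of $\kappa_i+\kappa_i^{-1}$ at one of these roots, and $\kappa_i$ becomes a term there. This proves (i).

For $\rho>0$, let $w_{ij}(\rho)$ be the proportion of the roots of $\phi_i$ with $t_j=\rho$. A factor $x^\gamma-c$ has $|\gamma_i|$ roots in $x_i$ and $|\gamma_j|$ roots in $x_j$. So Lemma \ref{lem:prime} gives
\begin{equation}\label{eq:bal}
w_{ji}(1/\rho)=\frac{d_j}{d_i}\,\rho^2\,w_{ij}(\rho).
\end{equation}

\subsection{The Dynkin diagram}
From now on the solution is pure, so that
\begin{equation}\label{eq:pure}
\phi_i\propto\kappa_i^{-d}\prod_{a=1}^d(1-q_i^{2m_a}\kappa_i\xi_i)(1-q_i^{-2m_a}\kappa_i\xi_i^{-1}).
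\end{equation}
Half of the roots of $\phi_i$ have a slope $t$ and the other half a slope $t^*$, where $t_j+t_j^*=|a_{ji}|$ for all $j\neq i$. If $t=t^*$, then $\xi_i$ is constant and $\phi_i$ is a Laurent polynomial in $y_i$.

Assume $|I|\geq2$, and call $i$ \emph{split} if $\{t_j,t_j^*\}=\{0,|a_{ji}|\}$ for every neighbour $j$ of $i$. A slope has at most one nonzero coordinate. So every node has at most two neighbours, and a node with two neighbours is split.

Let $i$ be split and $j$ a neighbour of $i$. By \eqref{eq:bal}, $w_{ji}$ is supported at $1/|a_{ji}|$, where it equals $a_{ij}a_{ji}/2$. There are thus two possibilities. Either $a_{ij}a_{ji}=1$ and $j$ is split. Or $a_{ij}a_{ji}=2$, the two slopes at $j$ coincide, and $j$ has no other neighbour. So if a split node exists, the diagram is a simply laced cycle, or a simply laced path of split nodes with at most one further node attached at each end by a double bond. These are the oscillator types other than $A_1$, $A_1^{(1)}$ and $A_2^{(2)}$, and the split nodes are the inner ones.

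If no node is split, then $I=\{i,j\}$ and all slopes are positive. Suppose $t\neq t^*$ at $i$. Then the slopes at $j$ are $1/t$ and $1/t^*$, and all four proportions are $1/2$. Now \eqref{eq:bal} gives $t^2=d_i/d_j=(t^*)^2$, a contradiction. So $t=t^*$ at both nodes, and $|a_{ji}|/2=2/|a_{ij}|$. Thus $A$ is $A_1^{(1)}$ or $A_2^{(2)}$. In all cases $A$ is of oscillator type.

\subsection{Comparison with oscillator solutions}
We claim that there are $\bc\in(\C^\times)^n$ and $\bfm_1,\dots,\bfm_d\in\Z^n$ with
\begin{equation}\label{eq:prod}
\phi_i\propto\prod_{a=1}^d\phi_i^\circ\big|_{\bc\mapsto\bc\nu^{\bfm_a}}\qquad\text{for all }i\in I.
\end{equation}

First let $A\neq A_2^{(2)}$, and let $i$ be a split node, or the node $1$ in types $A_1$ and $A_1^{(1)}$. The slopes show that the two terms $\kappa_i\xi_i^{\pm1}$ are proportional to $k_i^{-2}$ and $k_{i+1}^2$. By \eqref{eq:pure},
\[
\phi_i\propto f_i\,\zeta_i^{-1}(g_{i+1}),
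\]
where each $f_s$ and each $g_s$ has the form $\prod_a\{\nu^{m_a}k_s\}$ for its own choice of $c_s$ and of integers $m_a$. If $i$ and $i+1$ are both split, \eqref{eq:shift} says that $g_{i+1}/f_{i+1}$ is fixed by $\zeta_i$. It is a rational function of $k_{i+1}$, so it is constant. Hence we can choose $\bc$ and the $\bfm_a$ so that \eqref{eq:prod} holds at all these nodes $i$.

Every remaining node $j$ has a neighbour $i$ of this kind. Both sides of \eqref{eq:prod} for $j$ satisfy \eqref{eq:shift} together with $\phi_i$. Their ratio is therefore a rational function of $y_j$ fixed by $\zeta_i$, so it is constant.

Now let $A=A_2^{(2)}$. Both $\phi_0$ and $\phi_1$ are Laurent polynomials in $k=k_1\propto y_1^{-1}$, and $\phi_0$ is even because $y_0\propto k^2$. Equation \eqref{eq:shift} reads $\phi_0(k)\phi_1(k)=\phi_0(\nu^{-1}k)\phi_1(\nu^2k)$. As above, it determines $\phi_0$ up to a scalar:
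\[
\phi_0(k)\propto\phi_1(\nu k)\phi_1(\nu^2k).
\]
So $h(k)=\phi_1(k)/\phi_1(-k)$ satisfies $h(k)h(\nu k)=1$. Then $h(\nu^2k)=h(k)$, and $h$ is constant. The zeros of $\phi_1$ are thus stable under $k\mapsto-k$. By \eqref{eq:pure} they form two groups of $d$, each contained in a coset of $\nu^\Z$. Since $-1\notin\nu^\Z$, negation exchanges the two groups. So $\phi_1\propto\prod_a\{\nu^{m_a}k\}$ for a suitable $c_1$ and suitable integers $m_a$, and \eqref{eq:prod} follows.

Finally, compare the factorizations of \eqref{eq:pure} and \eqref{eq:prod} into factors linear in $x_i^2$. By \eqref{eq:class}, after inverting $\xi_i$ if necessary,
\[
\kappa_i\xi_i=q_i^{2r}\ell_i,\qquad\kappa_i\xi_i^{-1}=q_i^{2r'}\ell_i'\qquad\text{for some }r,r'\in\Z.
\]
Thus $\kappa_i=\pm q_i^{r+r'}\kappa_i^\circ$. Changing $\sigma_i$ changes the sign of $\kappa_i^\circ$ and fixes $\ell_i,\ell_i'$, so we may take the plus sign. Then $\xi_i=q_i^{r-r'}\xi_i^\circ$, which proves (ii) with $\mu_i=r+r'$. If $d=1$, we can absorb $\bfm_1$ into $\bc$ and take $m_1=0$ in \eqref{eq:pure}. The two factorizations then match with $r=r'=0$, which proves (iii). \qed

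\begin{thebibliography}{99}
\bibitem{BBL} G. Benkart, D. Britten and F. Lemire, \emph{Modules with bounded weight multiplicities for simple Lie algebras}, Math. Z. \textbf{225} (1997), 333--353.
\bibitem{BL} D. Britten and F. Lemire, \emph{Tensor product realizations of simple torsion free modules}, Canad. J. Math. \textbf{53} (2001).
\bibitem{CTZ} Y. Cai, H. Tan and K. Zhao, \emph{Module structure on $U(\mathfrak h)$ for Kac--Moody algebras}, arXiv:1606.01891.
\bibitem{CGLW} H. Chen, Y. Gao, X. Liu and L. Wang, \emph{$U^0$-free quantum group representations}; results quoted from \cite{Liu}.
\bibitem{DG} I. Dimitrov and D. Grantcharov, \emph{Classification of simple weight modules over affine Lie algebras}, arXiv:0910.0688.
\bibitem{Fer} S. Fernando, \emph{Lie algebra modules with finite-dimensional weight spaces, I}, Trans. Amer. Math. Soc. \textbf{322} (1990).
\bibitem{FHW} V. Futorny, J. Hartwig and E. Wilson, \emph{Irreducible completely pointed modules of quantum groups of type $A$}, arXiv:1404.0305.
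\bibitem{FL} V. Futorny and X. Liu, \emph{Dimension growth and Gelfand--Kirillov dimension of representations of quantum groups}, arXiv:2512.14385.
\bibitem{HR} J. Hartwig and D. Rosso, \emph{Classification of twisted generalized Weyl algebras over polynomial rings}, arXiv:1903.12105.
\bibitem{Hay} T. Hayashi, \emph{$q$-analogues of Clifford and Weyl algebras: spinor and oscillator representations of quantum enveloping algebras}, Comm. Math. Phys. \textbf{127} (1990).
\bibitem{Jan} J. C. Jantzen, \emph{Lectures on quantum groups}, Amer. Math. Soc., 1996.
\bibitem{JL} A. Joseph and G. Letzter, \emph{Local finiteness of the adjoint action for quantized enveloping algebras}, J. Algebra \textbf{153} (1992).
\bibitem{Kos} B. Kostant, \emph{On the tensor product of a finite and an infinite dimensional representation}, J. Funct. Anal. \textbf{20} (1975).
\bibitem{KOS} A. Kuniba, M. Okado and S. Sergeev, \emph{Tetrahedron equation and generalized quantum groups}, J. Phys. A \textbf{48} (2015).
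\bibitem{Liu} X. Liu, \emph{On multiplicity-free weight modules over quantum affine algebras}, Pacific J. Math. \textbf{330} (2024), no.~2; numbering as in arXiv:2302.13686.
\bibitem{Mar} W. S. Martindale III, \emph{Prime rings satisfying a generalized polynomial identity}, J. Algebra \textbf{12} (1969).
\bibitem{Mat} O. Mathieu, \emph{Classification of irreducible weight modules}, Ann. Inst. Fourier \textbf{50} (2000).
\bibitem{Nil} J. Nilsson, \emph{$U(\mathfrak h)$-free modules and coherent families}, J. Pure Appl. Algebra \textbf{220} (2016).
\bibitem{Ped} D. H. Pedersen, \emph{Irreducible quantum group modules with finite dimensional weight spaces, I and II}, arXiv:1504.07042 and arXiv:1506.08011.
\end{thebibliography}
\end{document}
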